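\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\setlist{itemsep=0.4pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\M}{\mathbb{M}}
\newcommand{\MF}{M_{\mathrm{F}}}
\newcommand{\Tsq}{T_{\mathrm{Sq}}}
\newcommand{\Tst}{T^\ast_{\mathrm{Sq}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tpt}{\ensuremath{\mathrm{TP}_2}}
\newcommand{\sop}{\ensuremath{\mathrm{SOP}_1}}
\newcommand{\nsop}{\ensuremath{\mathrm{NSOP}_1}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
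\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}
\title{The model completion of Steiner triple systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Steiner triple system, each pair of distinct points lies on a unique block of three points. Barbina and Casanovas proved that the Fra\"{\i}ss\'e limit of the finite systems, regarded as quasigroups, has as its theory the model completion of the theory of all such systems. They showed that this theory eliminates quantifiers and hyperimaginaries, weakly eliminates imaginaries, is \tpt\ and \nsop, and is not small. We give a short proof of all these statements from a single extension property for partial systems. No result from design theory or from classification theory is assumed.
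\end{abstract}

\section{Introduction and preliminaries}

A \textit{Steiner triple system} (STS) consists of points and of three-element sets of points, its \textit{blocks}, with each pair of distinct points lying on one and only one block. The operation that sends a pair to the third point of its block turns the system into an algebra, called a \textit{Steiner quasigroup}. We write $\Tsq$ for the theory of these algebras.

The standard reference on finite systems is \cite{CoRo}. They have a Fra\"{\i}ss\'e limit $\MF$, which appears in the work of Thomas \cite{Th} and of Cameron \cite{Ca94}. Its first order theory was determined by Barbina and Casanovas, whose results can be collected as follows.

\begin{theorem}[Barbina and Casanovas \cite{BC}]\label{main}
The theory $\Tsq$ has a model completion $\Tst$, which is complete and eliminates quantifiers. Moreover:
\begin{enumerate}
\item $\Tst$ has $2^\omega$ complete $3$-types over $\emptyset$, and so it is not small;
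\item $\Tst$ is the theory of $\MF$, and $\MF$ is its prime model;
\item the algebraic closure of a set is the substructure it generates, and $\Tst$ eliminates $\exists^\infty$;
\item $\Tst$ is \tpt\ and \nsop;
\item $\Tst$ eliminates hyperimaginaries and weakly eliminates imaginaries.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of the whole of Theorem~\ref{main}. It rests on one principle: a copy of a closed subset of a partial STS in the monster model extends to a copy of the whole partial STS. Section~\ref{modelcompletion} establishes this principle and obtains the model completion from it by back and forth. Sections~\ref{smallness}, \ref{fraisse} and~\ref{algebraic} prove items 1, 2 and 3. In Section~\ref{amal} one more application of the principle gives an independence theorem, from which we deduce \nsop\ in Section~\ref{trees} and item~5 in Section~\ref{imaginaries}. Besides textbook model theory, including Fra\"{\i}ss\'e's theorem, we quote only Neumann's separation lemma.

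The proof in \cite{BC} has four further ingredients. It quotes the embedding theorem for finite partial systems \cite{Tr,AHM}; here that theorem takes one paragraph. It counts types by means of a theorem of Doyen \cite{Do} and an inductive construction that controls all finite subsystems; here two explicit families of triples of integers suffice. It obtains \nsop\ from a criterion of Chernikov and Ramsey \cite{CR}; here we argue directly on the tree. Finally, to treat imaginaries it develops freely generated quasigroups and a stationary independence relation, and adapts Conant's theory of free amalgamation \cite{Co}; none of this is needed here.

Several of our ideas are borrowed. The axioms of $\Tst$, the gluing in Lemma~\ref{glue} and the \tpt\ formula come from \cite{BC}, and Proposition~\ref{indthm} is a streamlined form of the amalgamation results in Section~6 of that paper. Lemma~\ref{complete} uses replacement of subsystems in a projective space, a familiar device in design theory for which we claim no novelty; compare \cite{Ga,Qu}. The choice of nodes in Proposition~\ref{nsop} is modelled on \cite[Section~5]{CR} and \cite[Proposition~2.4]{KaR}. The passage from an independence theorem to weak elimination of imaginaries goes back to Hrushovski. We follow the form it takes in \cite[Proposition~3.22]{KrR} and \cite[Section~4.4]{CK}, arranged so that it covers hyperimaginaries as well; Neumann's lemma is also applied to hyperimaginaries in \cite{CH}. The closest general framework is that of Bossut \cite{Bo}, who derives quantifier elimination, \nsop\ and weak elimination of imaginaries from a list of hypotheses that includes free amalgamation and algebraically independent $3$-amalgamation.

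We now fix terminology, and prove the two combinatorial lemmas that we need.

\begin{defi}
A \textbf{partial STS} is a set $P$ with a family of three-element subsets, its blocks, no two of which share two points. A subset of $P$ is regarded as a partial STS with the blocks that it contains. A subset $C$ is \textbf{closed} in $P$ if no block of $P$ has exactly two points in $C$. A \textbf{weak embedding} between partial STSs is an injective map that sends blocks to blocks.
\end{defi}

The theory $\Tsq$ has the language $\{\cdot\}$ and the axioms $x\cdot x=x$, $x\cdot y=y\cdot x$ and $x\cdot(x\cdot y)=y$. We identify a Steiner quasigroup with the STS whose blocks are the sets $\{a,b,a\cdot b\}$ for $a\neq b$. Then its closed subsets are its substructures, among which we count the empty set, and a weak embedding between two Steiner quasigroups is an embedding in the usual sense. The substructure generated by $A$ is denoted by $\gen{A}$. Truth and falsity count as quantifier-free formulas.

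\begin{lemma}\label{complete}
Every partial STS $P$ has a weak embedding into an STS, which is finite if $P$ is finite.
\end{lemma}

\begin{proof}
The nonempty finite subsets of $P$ form an STS whose blocks are the triples $\{x,y,x\bigtriangleup y\}$ for $x\neq y$, where $\bigtriangleup$ is symmetric difference. For each block $\beta$ of $P$, the seven nonempty subsets of $\beta$ form a subsystem $F_\beta$. Two of these subsystems share at most one point, because two blocks of $P$ do. For each $\beta$, choose a permutation of $F_\beta$ that takes one of its blocks to $\{\{p\}\mid p\in\beta\}$, and replace the blocks of $F_\beta$ by their images under this permutation. A pair of points inside some $F_\beta$ is inside only one, so it loses its old block and gains exactly one new block. Any other pair keeps its old block and gains none. The result is therefore an STS, and $p\mapsto\{p\}$ is a weak embedding of $P$ into it.
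\end{proof}

\begin{lemma}\label{glue}
Let $C$ be closed in a partial STS $P$, and let $f$ be a weak embedding of $C$ into a Steiner quasigroup $Q$.
\begin{enumerate}
\item Take disjoint copies of $P$ and $Q$ and identify each $c\in C$ with $f(c)$. The resulting set, with the blocks of $P$ and the blocks of $Q$, is a partial STS.
\item The map $f$ extends to a weak embedding of $P$ into a Steiner quasigroup $N\supseteq Q$, which is finite if $P$ and $Q$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
If a block of $P$ shares two points with a block of $Q$, these points are in $C$. So the first block lies in $C$, hence is a block of $Q$, and hence equals the second. This proves~1. For~2, apply Lemma~\ref{complete} to the system in~1.
\end{proof}

\section{Model completion}\label{modelcompletion}

\begin{defi}
Let $C$ be closed in a partial STS $P$. A Steiner quasigroup $M$ has the \textbf{extension property} for $(P,C)$ if every weak embedding $C\to M$ extends to a weak embedding $P\to M$.
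\end{defi}

Take a variable $x_p$ for each $p\in P$. Weak embeddings of $P$ are the solutions of the set $\delta_P$ consisting of the inequalities $x_p\neq x_q$ for $p\neq q$ and the equations $x_p\cdot x_q=x_r$ for the blocks $\{p,q,r\}$. So when $P$ is finite, the extension property for $(P,C)$ is expressed by the sentence
\[
\forall (x_c)_{c\in C}\,\Bigl(\bigwedge\delta_C\ \rightarrow\ \exists (x_p)_{p\in P\smallsetminus C}\,\bigwedge\delta_P\Bigr).
\]
We define $\Tst$ to be $\Tsq$ together with all these sentences.

\begin{lemma}\label{ext}
Let $\kappa$ be infinite. A $\kappa$-saturated model of $\Tst$ has the extension property for every $(P,C)$ with $|P|<\kappa$.
\end{lemma}

\begin{proof}
Given a weak embedding $f$ of $C$, we must realize $\delta_P\cup\{x_c=f(c)\mid c\in C\}$. A finite part of this set involves only a finite $P_0\subseteq P$. Since $C\cap P_0$ is closed in $P_0$, the axiom for $(P_0,C\cap P_0)$ provides a solution of that part.
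\end{proof}

\begin{theorem}\label{mc}
The theory $\Tst$ is complete, eliminates quantifiers, and is the model completion of $\Tsq$.
\end{theorem}

\begin{proof}
Let $M$ and $N$ be $\aleph_1$-saturated models of $\Tst$, let $f$ be an isomorphism from a finitely generated substructure $A$ of $M$ onto a substructure of $N$, and let $m\in M$. By Lemma~\ref{ext} for the countable pair $(\gen{A\cup\{m\}},A)$, the map $f$ extends to an embedding of $\gen{A\cup\{m\}}$ into $N$. The same holds with $M$ and $N$ exchanged. Thus these isomorphisms, which include the empty map, form a back-and-forth system, and they are all elementary. Completeness and quantifier elimination follow.

As $\Tsq$ is universal, each of its models extends to an existentially closed one, and the latter satisfies $\Tst$ by Lemma~\ref{glue}(2). In particular $\Tst$ is consistent. Together with quantifier elimination, this shows that $\Tst$ is the model completion of $\Tsq$.
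\end{proof}

As with any model completion of a universal theory, the models of $\Tst$ are exactly the existentially closed models of $\Tsq$.

\begin{nota}
From now on $\M$ is a monster model of $\Tst$. By Lemma~\ref{ext}, it has the extension property for all small pairs $(P,C)$. Parameter sets and tuples are small and are taken in $\M$, and juxtaposition denotes union. We write $\ov a\equiv_C\ov b$ for $\tp(\ov a/C)=\tp(\ov b/C)$.
\end{nota}

\section{Smallness}\label{smallness}

We use one family of blocks to generate an infinite sequence from three points, and a second family to record an arbitrary binary sequence.

\begin{theorem}
There are $2^\omega$ complete $3$-types over $\emptyset$ in $\Tst$.
\end{theorem}

\begin{proof}
For $\varepsilon\in 2^\omega$, give $\omega$ the blocks
\[
\{n,\ n+1,\ n+3\}\quad\text{and}\quad\{n,\ n+4,\ n+9+\varepsilon(n)\}\qquad(n<\omega).
\]
The differences in a block of the first kind are $1,2,3$, and in a block of the second kind they are $4,5,9$ or $4,6,10$. The difference of a pair in a block therefore determines the kind of the block and the position of the pair in it, and the pair then determines $n$. So we have a partial STS. By the extension property with $C=\emptyset$, it has a weak embedding $n\mapsto a_n$ into $\M$.

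Define terms by $t_0=x$, $t_1=y$, $t_2=z$ and $t_{n+3}=t_n\cdot t_{n+1}$. Then $a_n=t_n(a_0,a_1,a_2)$ for all $n$. Since the $a_n$ are distinct, $(a_0,a_1,a_2)$ satisfies $t_n\cdot t_{n+4}=t_{n+9}$ if and only if $\varepsilon(n)=0$. Hence $\tp(a_0,a_1,a_2)$ determines $\varepsilon$.
\end{proof}

\section{The Fra\"{\i}ss\'e limit}\label{fraisse}

The class of finite Steiner quasigroups is closed under substructures and has countably many isomorphism types. Lemma~\ref{glue}(2) gives it the amalgamation property and, with $C=\emptyset$, the joint embedding property. By Fra\"{\i}ss\'e's theorem \cite[Section~7.1]{Ho} it has a limit $\MF$. This is a countable, locally finite Steiner quasigroup such that every finite Steiner quasigroup extending a substructure $Q\subseteq\MF$ embeds in $\MF$ over $Q$.

\begin{theorem}
The limit $\MF$ is a prime model of $\Tst$. In particular, $\Tst=\mathrm{Th}(\MF)$.
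\end{theorem}

\begin{proof}
Let $C$ be closed in a finite partial STS $P$, and let $f:C\to\MF$ be a weak embedding. Then $Q=\gen{f(C)}$ is finite. By Lemma~\ref{glue}(2), $f$ extends to a weak embedding of $P$ into a finite Steiner quasigroup $N\supseteq Q$, and $N$ embeds in $\MF$ over $Q$. Hence $\MF\models\Tst$.

Write $\MF$ as the union of a chain $\emptyset=A_0\subseteq A_1\subseteq\cdots$ of finite substructures. The axioms for the pairs $(A_{n+1},A_n)$ build, step by step, an embedding of $\MF$ into any model of $\Tst$. It is elementary by quantifier elimination.
\end{proof}

\section{Algebraic closure and elimination of $\exists^\infty$}\label{algebraic}

\begin{prop}\label{terms}
For every formula $\varphi(x,\ov y)$ there are terms $t_1(\ov y),\ldots,t_k(\ov y)$ such that, whenever $\varphi(x,\ov a)$ has finitely many solutions, they are among $t_1(\ov a),\ldots,t_k(\ov a)$.
\end{prop}

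\begin{proof}
We may take $\varphi$ quantifier-free. Let $S$ consist of the variables $x,\ov y$ and all subterms of the terms in $\varphi$. We show that the finitely many terms in $\ov y$ of depth at most $|S|$ are as required.

Suppose that the solution set $F$ of $\varphi(x,\ov a)$ is finite, let $b\in F$, and put $P=\{s(b,\ov a)\mid s\in S\}$. If $h:P\to\M$ is a weak embedding that fixes $\ov a$, then $h(s(b,\ov a))=s(h(b),\ov a)$ for all $s\in S$, by induction on $s$. As $h$ is injective, it follows that $h(b)\in F$.

Let $C$ be the least closed subset of $P$ containing $\ov a$. It is reached from $\ov a$ by adding at most $|S|$ products, one at a time, so it is enough to see that $b\in C$. Suppose not. Adjoin to $P$ a disjoint copy $F'$ of $F\smallsetminus C$, whose points lie on no block. Then $C\cup F'$ is closed in $P\cup F'$, and the natural bijection $C\cup F'\to C\cup F$ is a weak embedding into $\M$. Extend it to a weak embedding $h:P\cup F'\to\M$. Injectivity gives $h(b)\notin F$, a contradiction.
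\end{proof}

\begin{cor}
For every $A$ we have $\acl(A)=\dcl(A)=\gen{A}$, and $\Tst$ eliminates $\exists^\infty$.
\end{cor}

\begin{proof}
Proposition~\ref{terms} gives $\acl(A)\subseteq\gen{A}$, and clearly $\gen{A}\subseteq\dcl(A)\subseteq\acl(A)$. It also shows that $\varphi(x,\ov a)$ has infinitely many solutions if and only if it has more than $k$.
\end{proof}

\section{Amalgamation}\label{amal}

For a closed set $C\subseteq\M$, write $A\ind_C B$ if $\gen{AC}\cap\gen{BC}=C$. This relation, algebraic independence, is symmetric and invariant under automorphisms. It satisfies the following independence theorem, in which the tuples may be infinite.

\begin{prop}\label{indthm}
Let $C$ be closed, and suppose that
\[
\ov a_0\equiv_C\ov a_1,\qquad \ov a_0\ind_C\ov b_0,\qquad \ov a_1\ind_C\ov b_1,\qquad \ov b_0\ind_C\ov b_1.
\]
Then there is $\ov a$ with $\ov a\equiv_{C\ov b_0}\ov a_0$ and $\ov a\equiv_{C\ov b_1}\ov a_1$.
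\end{prop}

\begin{proof}
Put $A_i=\gen{\ov a_iC}$, $B_i=\gen{\ov b_iC}$ and $D_i=\gen{A_iB_i}$. There is an isomorphism $A_0\to A_1$ over $C$ that sends $\ov a_0$ to $\ov a_1$. Glue disjoint copies of $D_0$ and $D_1$ along it, as in Lemma~\ref{glue}(1), to get a partial STS $P=D_0'\cup D_1'$. Here primes denote copies in $P$, so that $D_0'\cap D_1'=A_0'=A_1'$ and $\ov a_0'=\ov a_1'$.

Let $B'=B_0'\cup B_1'$. From $A_i\cap B_i=C$ we get $B'\cap D_i'=B_i'$ and $B_0'\cap B_1'=C'$. Every block of $P$ is a block of some $D_i'$, so a block with two points in $B'$ lies in $B_0'$ or in $B_1'$. Hence $B'$ is closed in $P$. Since also $B_0\cap B_1=C$, the map $B'\to\M$ that returns each point to its original is well defined and injective, and by the same observation it sends blocks to blocks.

Extend this map to a weak embedding $h:P\to\M$, and put $\ov a=h(\ov a_0')=h(\ov a_1')$. For each $i$, the map $d\mapsto h(d')$ is an embedding of $D_i$ into $\M$ that fixes $B_i$ and sends $\ov a_i$ to $\ov a$. By quantifier elimination it is elementary.
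\end{proof}

\section{\tpt\ and \nsop}\label{trees}

A formula $\varphi(\ov x,\ov y)$ has \tpt\ if there are $k<\omega$ and parameters $(\ov b_{ij}\mid i,j<\omega)$ such that each row $\{\varphi(\ov x,\ov b_{ij})\mid j<\omega\}$ is $k$-inconsistent, while $\{\varphi(\ov x,\ov b_{if(i)})\mid i<\omega\}$ is consistent for all $f\in\omega^\omega$. It has \sop\ if there are parameters $(\ov b_s\mid s\in2^{<\omega})$ such that the formulas $\varphi(\ov x,\ov b_s)$ along any branch are jointly consistent, while $\varphi(\ov x,\ov b_{s1})\wedge\varphi(\ov x,\ov b_t)$ is inconsistent whenever $t$ extends $s0$. A theory is \tpt\ if one of its formulas has \tpt, and \nsop\ if none has \sop.

\begin{prop}
The formula $(x\cdot y_1)\cdot(x\cdot y_2)=y_3$ has \tpt\ in $\Tst$.
\end{prop}

\begin{proof}
Choose any distinct elements $a_i,b_i,c_{ij}$ of $\M$, for $i,j<\omega$, and use the parameters $(a_i,b_i,c_{ij})$. The rows are plainly $2$-inconsistent. Given $f\in\omega^\omega$, let $C=\{a_i,b_i,c_{if(i)}\mid i<\omega\}$. Form a partial STS $P$ on $C$ and new points $p,u_i,v_i$, whose only blocks are
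\[
\{p,a_i,u_i\},\qquad\{p,b_i,v_i\},\qquad\{u_i,v_i,c_{if(i)}\}\qquad(i<\omega).
\]
Each block has just one point in $C$, so $C$ is closed in $P$ and contains none of its blocks. The inclusion $C\to\M$ therefore extends to a weak embedding $h:P\to\M$, and $h(p)$ satisfies $(x\cdot a_i)\cdot(x\cdot b_i)=c_{if(i)}$ for all $i$.
\end{proof}

\begin{prop}\label{nsop}
The theory $\Tst$ is \nsop.
\end{prop}

\begin{proof}
Suppose that $(\ov b_s\mid s\in2^{<\omega})$ witnesses \sop\ for $\varphi(\ov x,\ov y)$. Let $C$ be the countable substructure generated by these parameters, and list the formulas over $C$ in the variables $\ov y$ as $\psi_0,\psi_1,\ldots$\,. Start from the empty node $s_0$. Given $s_i$, the pigeonhole principle yields $k<l$ such that the tuples at the nodes $s_i0^k1$ and $s_i0^l1$ agree on $\psi_0,\ldots,\psi_i$. Put
\[
s_{i+1}=s_i0^l1,\qquad \ov c_i=\ov b_{s_i0^l1},\qquad \ov d_i=\ov b_{s_i0^k1}.
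\]
The nodes $s_i$ lie on a branch, so some $\ov a$ satisfies $\varphi(\ov x,\ov c_j)$ for all $j$. If $j\geq i$, then $s_{j+1}$ extends $s_i0^k0$, so $\varphi(\ov x,\ov c_j)\wedge\varphi(\ov x,\ov d_i)$ is inconsistent.

Fix a nonprincipal ultrafilter $U$ on $\omega$. Let $\ov c$ realize $\lim_U\tp(\ov c_j/C\ov a)$, and then let $\ov d$ realize $\lim_U\tp(\ov d_i/C\ov c)$. Then $\varphi(\ov a,\ov c)$ holds, and $\ov c\equiv_C\ov d$ by the choice of the nodes. Inconsistency of $\varphi(\ov x,\ov y)\wedge\varphi(\ov x,\ov z)$ is a first order condition on $\ov y,\ov z$. Passing to the limit first in $j$ and then in $i$, we see that $\varphi(\ov x,\ov c)\wedge\varphi(\ov x,\ov d)$ is inconsistent.

If $t(\ov c)=t'(\ov a)$ for terms $t,t'$ over $C$, then $t'(\ov a)=t(\ov c_j)\in C$ for some $j$. Hence $\ov a\ind_C\ov c$, and in the same way $\ov c\ind_C\ov d$. Choose $\ov a_1$ with $\ov a_1\ov d\equiv_C\ov a\,\ov c$. Proposition~\ref{indthm} gives a common realization of $\tp(\ov a/C\ov c)$ and $\tp(\ov a_1/C\ov d)$. It satisfies $\varphi(\ov x,\ov c)\wedge\varphi(\ov x,\ov d)$, a contradiction.
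\end{proof}

\section{Hyperimaginaries and imaginaries}\label{imaginaries}

A hyperimaginary is the class $e=\ov a_E$ of a possibly infinite tuple $\ov a$ under an equivalence relation $E$ that is type-definable over $\emptyset$. Its stabilizer is
\[
G=\{\sigma\in\Aut(\M)\mid E(\sigma\ov a,\ov a)\}.
\]
Elimination of hyperimaginaries means that $G$ is always the pointwise stabilizer of a small set of imaginaries. Weak elimination of imaginaries means that, when $\ov a$ is finite and $E$ is definable, there is a finite real tuple that is algebraic over $e$ and over which $e$ is definable.

Fix $e$ and $G$ as above, and let $C$ be the set of elements of $\M$ whose $G$-orbit is finite. This set is closed and $G$-invariant. It is small, since $\Aut(\M/\ov a)\subseteq G$ gives $C\subseteq\acl(\ov a)$. We shall see that $e$ is definable over $C$.

\begin{fact}[Neumann's separation lemma {\cite[Theorem~6.2]{Ca99}}]\label{neumann}
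If a group $H$ acts on a set $\Omega$ with no finite orbit, and $X,Y\subseteq\Omega$ are finite, then $\tau X\cap Y=\emptyset$ for some $\tau\in H$.
\end{fact}

\begin{lemma}\label{move}
For every $B$ there is $\ov b\equiv_C\ov a$ such that $E(\ov b,\ov a)$ and $\ov b\ind_C B$.
\end{lemma}

\begin{proof}
It suffices to realize $\tp(\ov a/C)\cup E(\ov x,\ov a)$ together with the inequalities $t(\ov x)\neq d$, where $d\in\gen{BC}$ and $t$ is a term over $C$ with $t(\ov a)\notin C$. Consider finitely many of these conditions, and let $H$ be the subgroup of $G$ that fixes the finitely many elements of $C$ occurring in them. It has finite index in $G$, so it has no finite orbit on $\M\smallsetminus C$. By Fact~\ref{neumann} and the invariance of $C$, some $\tau\in H$ moves all the elements $t(\ov a)$ in question off all the elements $d$ in question. Then $\tau\ov a$ satisfies the chosen conditions.
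\end{proof}

\begin{lemma}\label{fix}
We have $\Aut(\M/C)\subseteq G$.
\end{lemma}

\begin{proof}
Let $\sigma$ fix $C$ pointwise, and take $\ov b$ from Lemma~\ref{move} for $B=\ov a\cup\sigma\ov a$. Then
\[
\ov a\equiv_C\sigma\ov b,\qquad \ov a\ind_C\ov b,\qquad \sigma\ov b\ind_C\sigma\ov a,\qquad \ov b\ind_C\sigma\ov a.
\]
Proposition~\ref{indthm} gives $\ov d$ with $\ov d\equiv_{\ov b}\ov a$ and $\ov d\equiv_{\sigma\ov a}\sigma\ov b$. From $E(\ov a,\ov b)$ and $E(\sigma\ov b,\sigma\ov a)$ we obtain $E(\ov d,\ov b)$ and $E(\ov d,\sigma\ov a)$. So $\ov a$, $\ov b$, $\ov d$ and $\sigma\ov a$ lie in one $E$-class.
\end{proof}

\begin{theorem}
The theory $\Tst$ eliminates hyperimaginaries and weakly eliminates imaginaries.
\end{theorem}

\begin{proof}
If $e$ is an imaginary, then by Lemma~\ref{fix} it is definable over $C$, and hence over a finite tuple from $C$. That tuple is algebraic over $e$ by the definition of $C$.

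In general, for each finite tuple $\ov c$ from $C$ take an imaginary coding the finite set $G\ov c$. All these imaginaries are fixed by $G$. Conversely, let $\sigma\in\Aut(\M)$ fix them all. Then on each finite subset of $C$ it agrees with an element of $G$, so the conditions $E(\ov x,\ov a)$ and $\tp(\ov x,\sigma C)=\tp(\ov a,C)$, for a fixed enumeration of $C$, are finitely satisfiable. A solution yields $\tau\in G$ that agrees with $\sigma$ on all of $C$. By Lemma~\ref{fix} we have $\tau^{-1}\sigma\in G$, and so $\sigma\in G$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
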